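\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\rm (\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\Np}{\mathbb{N}^+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{Sharp thresholds for the density of $A+B$ when $B$ is sparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\dd$ denote the asymptotic density, and let $\kappa$ be the counting function of an infinite set $B\subseteq\Np$. We prove that, if $\kappa(n)=O(\log n)$, then every $\alpha\in[0,1]$ is equal to $\dd(A+B)$ for some $A\subseteq \Np$ with $\dd(A)=0$. If $\kappa(n)=o(\log n)$, then $\dd(A)$ can be given any value in $[0,\alpha]$. Both growth conditions are optimal. This closes the gap between the bounds $\log n/\log\log n$ and $n^{2/3+\varepsilon}$ obtained by Leonetti. We also extend Leonetti's main criterion, which applies only to slowly varying $\kappa$, to a class containing all regularly varying $\kappa$ of index $\rho\in[0,1)$, and we show that the conclusion can fail for $\rho=1$.
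\end{abstract}

\maketitle

\section{Introduction and Main results}

The asymptotic density of a set $S\subseteq\Np:=\{1,2,\ldots\}$ is
$$
\dd(S):=\lim_{n\to\infty}\frac{|S\cap[1,n]|}{n},
$$
and writing $\dd(S)=\alpha$ includes the assertion that the limit exists. For sets of integers $A$ and $B$, put $A+B:=\{a+b:a\in A,\ b\in B\}$. Throughout, $\kappa(x):=|B\cap[1,x]|$ is the counting function of $B$.

Faisant, Grekos, Pandey, and Somu \cite{FGPS} proved that, for a nonempty finite set $B$, the density $\dd(A+B)$ takes all values in $[0,1]$ as $A$ varies, and they asked about infinite sets $B$ of density zero. Leonetti and Tringali \cite{LT} obtained the same conclusion when $B$ covers $o(k!)$ residue classes modulo $k!$, as the primes do. We are interested in conditions which involve only $\kappa$. It is convenient to name the two extreme behaviours.

\begin{defi}
An infinite set $B\subseteq\Np$ is \emph{flexible} if for every $\alpha\in[0,1]$ there is $A\subseteq\Np$ with $\dd(A)=0$ and $\dd(A+B)=\alpha$. It is \emph{rigid} if there is no $A\subseteq\Np$ with $\dd(A+B)\in(0,1)$.
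\end{defi}

The closest earlier results are due to Leonetti \cite[Theorems 1.2, 1.9, and 1.10]{Leo}.

\begin{thm}[Leonetti]\label{thm:leo}
Let $B=\{b_1<b_2<\cdots\}\subseteq\Np$.
\begin{enumerate}
\item Suppose that $r:\Np\to\Np$ satisfies $r(k)<k$ for $k\ge2$ and $r(k)=o(k)$, and that the integers in $\bigcup_{k\ge2}[b_k,b_k+b_{k-r(k)})$ have density zero. Then $B$ is flexible.
\item If $\limsup_n\kappa(n)\log\log n/\log n<1$, then every $\alpha\in[0,1]$ is the common density of $A$ and $A+B$ for some $A\subseteq\Np$.
\item For every $\varepsilon>0$, some rigid set satisfies $\kappa(n)=O(n^{2/3+\varepsilon})$.
\end{enumerate}
\end{thm}

Item (i) imposes some regularity on $B$, and items (ii) and (iii) leave a wide gap. Our first main result gives flexibility with no regularity assumption.

\begin{thm}\label{thm:bigO}
Every infinite set $B\subseteq\Np$ with $\kappa(n)=O(\log n)$ is flexible.
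\end{thm}

Under a slightly stronger hypothesis, both densities can be prescribed, subject only to the trivial constraint $\dd(A)\le\dd(A+B)$.

\begin{thm}\label{thm:littleo}
Let $B\subseteq\Np$ be an infinite set with $\kappa(n)=o(\log n)$. Then, whenever $0\le\beta\le\alpha\le1$, there is $A\subseteq\Np$ with $\dd(A)=\beta$ and $\dd(A+B)=\alpha$.
\end{thm}

Neither growth condition can be relaxed at all.

\begin{thm}\label{thm:negative}
Let $f:\Np\to[0,\infty)$ be nondecreasing.
\begin{enumerate}
\item If $\limsup_n f(n)/\log n=\infty$, then there is a rigid set with $\kappa(n)\le f(n)$ for all $n\in\Np$.
\item If $\limsup_n f(n)/\log n>0$, then there is an infinite set $B\subseteq \Np$ with $\kappa(n)\le f(n)$ for all $n\in\Np$ such that no $A\subseteq\Np$ satisfies $\dd(A)=\dd(A+B)\in(0,1)$.
\end{enumerate}
\end{thm}

Together, the last three theorems determine the two thresholds exactly.

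\begin{cor}\label{cor:thresholds}
Let $f:\Np\to[0,\infty)$ be nondecreasing and unbounded, let $\alpha\in(0,1)$, and consider all infinite sets $B\subseteq\Np$ with $\kappa\le f$.
\begin{enumerate}
\item Each of them admits a set $A$ with $\dd(A+B)=\alpha$ if and only if $f(n)=O(\log n)$. The same is true if we also require $\dd(A)=0$.
\item Each of them admits a set $A$ with $\dd(A)=\dd(A+B)=\alpha$ if and only if $f(n)=o(\log n)$.
\end{enumerate}
\end{cor}

It is worth comparing item (ii) with Ruzsa's results on essential components \cite{Ruz}. There the relevant densities are lower densities, and the critical growth is different: an essential component has at least $(\log n)^{1+c}$ elements up to $n$, for some $c>0$ and all large $n$, and $O((\log n)^{1+\varepsilon})$ is attainable for every $\varepsilon>0$.

Beyond logarithmic growth, some further hypothesis is therefore necessary. Our second criterion generalizes Theorem \ref{thm:leo}(i).

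\begin{thm}\label{thm:regular}
Let $B\subseteq\Np$ be an infinite set such that
\begin{equation}\label{eq:doubling}
\limsup_{n\to\infty}\frac{\kappa(2n)}{\kappa(n)}<2.
\end{equation}
Suppose that there are nonnegative reals $u_0,u_1,\ldots$ for which
\begin{equation}\label{eq:tiling}
\sum_{i=0}^n u_i\,\kappa(n-i)\sim n\qquad\text{as }n\to\infty.
\end{equation}
Then $B$ is flexible.
\end{thm}

Recall that $\kappa$ is \emph{regularly varying of index $\rho$} if $\kappa(xn)/\kappa(n)\to x^\rho$ as $n\to\infty$ for every $x>0$, and \emph{slowly varying} if this holds with $\rho=0$.

\begin{cor}\label{cor:regular}
An infinite set $B\subseteq\Np$ is flexible in each of the following cases\textup{:}
\begin{enumerate}
\item \eqref{eq:doubling} holds and $\kappa(n)\sim L(n)$ for some concave $L:[0,\infty)\to[0,\infty)$\textup{;}
\item $\kappa$ is regularly varying of index $\rho\in[0,1)$.
\end{enumerate}
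\end{cor}

The hypothesis of Theorem \ref{thm:leo}(i) forces $\kappa$ to be slowly varying, see Remark \ref{rmk:slow}. Hence that result is contained in the case $\rho=0$. Corollary \ref{cor:regular} also covers sets of polynomial growth, such as $\{\lfloor n^c\rfloor:n\in\Np\}$ for every real $c>1$.

Our last result shows that neither hypothesis in Corollary \ref{cor:regular}(i) can be dropped, and that the range of $\rho$ in Corollary \ref{cor:regular}(ii) is optimal.

\begin{thm}\label{thm:regularsharp}
The following hold.
\begin{enumerate}
\item For all $\rho\in(0,1)$ and $\varepsilon>0$, there is a rigid set such that
$$
1\le\liminf_{n\to\infty}\frac{\kappa(n)}{n^\rho}\le\limsup_{n\to\infty}\frac{\kappa(n)}{n^\rho}\le1+\varepsilon.
$$
\item There is a rigid set with $\kappa(n)\sim n/\log n$.
\end{enumerate}
\end{thm}

Taking $\rho$ and $\varepsilon$ small in item (i), we see that $\kappa(2n)/\kappa(n)\to1$ implies flexibility, whereas no condition $\limsup_n\kappa(2n)/\kappa(n)\le1+c$ with $c>0$ does. Item (ii), compared with the result of \cite{LT} on the primes, shows that the asymptotic behaviour of $\kappa$ does not in general decide whether $\dd(A+B)$ takes all values. We do not give a characterization of individual flexible sets.

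Let us indicate the origin of the tools. Frequencies which almost annihilate an initial segment of $B$ are used in \cite{Ruz} and \cite[Lemma 7.1]{Leo}. By Theorem \ref{thm:negative}(ii), they do not suffice for Theorem \ref{thm:bigO}. The main new ingredient is the splitting in Proposition \ref{prop:split}, whose underlying dichotomy is in the spirit of Pisier's entropy criterion for Sidon sets \cite{Pis}. The proof of Theorem \ref{thm:regular} uses independent random choices, as in \cite[Section 2]{Leo}, with different weights. The counterexamples follow the block scheme of \cite[Section 8]{Leo}, but their blocks are generating sets of Cayley expanders, cf. \cite{AR}.

We write $\T:=\mathbb{R}/\Z$, and $\mu$ for the Haar probability measure on any torus $\T^k$. For $y\in\T$, we denote by $\{y\}\in[0,1)$ its fractional part and by $\|y\|$ its distance from $0$.

\section{Proof of Theorem \ref{thm:bigO}}\label{sec:bigO}

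The plan is to split each initial segment of $B$ into two parts $D$ and $E$. We then build a set $G$ of density $\alpha$ which is almost invariant under translation by $D$, and a thin set $F$ such that $F+E$ is still thin, although $F+B=\Z$. The set $A$ is locally equal to $G\cap F$.

Given a prime $M$, define $c:\T\to\{0,\ldots,M-1\}$ by $c(y):=\lfloor M\{y\}\rfloor$, and set
$$
t:=M^2,\qquad \delta:=M^{-1/2},\qquad
\omega(M):=\delta\log\frac M\delta+\log\frac1{1-\delta}+\frac{\log M}M.
$$
Note that $\omega(M)\to0$ as $M\to\infty$.

\begin{lem}\label{lem:round}
Let $n>0$, let $S\subseteq\Z$ satisfy $|S|\le n$, and let $I_1,\ldots,I_t\subseteq\T$ be arcs of length $\sigma>0$. Then there are a set $S^\star\subseteq S$ and sets $\Theta_i\subseteq I_i$ of positive measure such that\textup{:}
\begin{enumerate}
\item for all $i$ and all $d\in S$, the map $\theta\mapsto c(\theta d)$ takes a constant value $c_i(d)$ on $\Theta_i$\textup{;}
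\item $c_1(d)+\cdots+c_t(d)\equiv0\pmod M$ for all $d\in S^\star$\textup{;}
\item if $|S^\star|\le\delta n$, then $\max_i\mu(\Theta_i)\ge\sigma e^{-\omega(M)n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\Theta_i:=I_i$ and $S^\star:=\emptyset$, and examine the elements $d\in S$ one at a time. Say that a value $a$ is \emph{heavy} for $i$ if $c(\theta d)=a$ on a proportion at least $\delta/M$ of the current set $\Theta_i$. Every index has a heavy value. Call $i$ \emph{free} if it has at least two. If $i$ is not free, its heavy value is taken on a proportion at least $1-\delta$ of $\Theta_i$.

Suppose that at least $M$ indices are free. By the Cauchy--Davenport inequality, the sum of the $t$ sets of heavy values is the whole of $\Z/M\Z$. Hence we can choose heavy values $c_i(d)$ with sum $0$ modulo $M$, and we add $d$ to $S^\star$. If fewer than $M$ indices are free, let instead $c_i(d)$ be a value taken on the largest proportion of $\Theta_i$. In both cases, replace $\Theta_i$ with $\{\theta\in\Theta_i:c(\theta d)=c_i(d)\}$.

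Items (i) and (ii) hold at the end of this process. The product $\prod_i\mu(\Theta_i)$ is multiplied by at least $(\delta/M)^t$ at each step of the first kind, and by at least $(1-\delta)^tM^{-M}$ at each step of the second kind. Thus, if $|S^\star|\le\delta n$, its final value is at least
$$
\sigma^t(\delta/M)^{t\delta n}(1-\delta)^{tn}M^{-Mn}=\bigl(\sigma e^{-\omega(M)n}\bigr)^t,
$$
which gives item (iii).
\end{proof}

For the rest of the section, $B$ is an infinite set with $\kappa(n)\le C\log n$ for all $n\ge2$.

\begin{prop}\label{prop:split}
For every $\eta\in(0,1)$ there are a finite set $B_0\subseteq B$ and $H\in\Np$ with the following property. For all large $N$, there are a partition $B\cap[1,N]=D\cup E$ with $B_0\subseteq D$, a measurable set $\Theta\subseteq\T$, and a set $F\subseteq\Z$ such that\textup{:}
\begin{enumerate}
\item $\mu(\Theta)\ge N^{-\eta}$, and $\|(\theta-\theta')d\|\le\eta$ for all $\theta,\theta'\in\Theta$ and $d\in D$\textup{;}
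\item $F+B_0=\Z$\textup{;}
\item among any $H$ consecutive integers, at most $\eta H$ belong to $F\cup(F+E)$.
\end{enumerate}
If $\kappa(n)=o(\log n)$, we may also require that $E=\emptyset$.
\end{prop}

\begin{proof}
\textbf{Parameters.} Take a prime $M$ so large that, with $r:=\lceil1/\delta\rceil$, we have $C\omega(M)<\eta$ and $r/M<\eta/2$. In particular, $1/M<\eta$. Put $k:=rt$ and $\gamma:=\eta/(2kM)$, and divide $\{1,\ldots,k\}$ into blocks $P_1,\ldots,P_r$ of size $t$. Define
$$
Z:=\bigcup_{\ell=1}^r\Bigl\{y\in\T^k:\sum_{i\in P_\ell}c(y_i)\equiv0\pmod M\Bigr\}\ \cup\ \bigcup_{i=1}^k\bigl\{y\in\T^k:\{My_i\}<M\gamma\bigr\}.
$$
This is a finite union of boxes, and $\mu(Z)\le r/M+kM\gamma<\eta$. So there is a continuous function $\psi\ge\mathbf 1_Z$ on $\T^k$ with $\int\psi\,d\mu<\eta$.

By a theorem of Weyl, if $(a_n)$ is a sequence of distinct integers, then $(a_ny)$ is equidistributed for almost all $y\in\T$, see \cite[Chapter 1, Theorem 4.1]{KN}. Apply this to $y=h\cdot\xi$ for each nonzero $h\in\Z^k$. By Weyl's criterion, we obtain $\xi\in\T^k$ such that $\{b\xi:b\in B\}$ is dense in $\T^k$ and $1,\xi_1,\ldots,\xi_k$ are linearly independent over $\mathbb Q$.

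Choose a finite set $B_0\subseteq B$ such that every point of $\T^k$ is within $\gamma/4$, in each coordinate, of some $b\xi$ with $b\in B_0$. The averages $H^{-1}\sum_{x=1}^H\psi(y+x\xi)$ tend to $\int\psi\,d\mu$ uniformly in $y$, so we can fix $H$ for which their maximum is less than $\eta$. By uniform continuity, there is $\sigma>0$ with $\sigma\max B_0<\gamma/4$ such that, setting $I_i:=\xi_i+[0,\sigma]$, we have
\begin{equation}\label{eq:orbit}
\forall\theta\in I_1\times\cdots\times I_k,\ \forall y\in\T^k,\qquad
\sum_{x=1}^H\psi(y+x\theta)\le\eta H.
\end{equation}
None of these choices depends on $N$.

\medskip

\textbf{The partition.} Let $N$ be large and put $n:=C\log N$. Start with $S:=(B\cap[1,N])\setminus B_0$ and $E:=\emptyset$. For $\ell=1,2,\ldots$, apply Lemma \ref{lem:round} to the current set $S$ and the arcs $(I_i:i\in P_\ell)$.

If $|S^\star|>\delta n$, pick $\theta_i\in\Theta_i$ for each $i\in P_\ell$, move $S^\star$ from $S$ to $E$, and go on. Otherwise stop, set $D:=S\cup B_0$, and let $\Theta$ be one of the sets $\Theta_i$ of largest measure. Since $r\delta\ge1$, we stop at some $\ell\le r$. Put $\theta_i:=\xi_i$ for all $i$ for which $\theta_i$ has not been chosen, and write $\theta^*:=(\theta_1,\ldots,\theta_k)$.

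We have $\mu(\Theta)\ge\sigma N^{-C\omega(M)}\ge N^{-\eta}$ for large $N$. For $\theta,\theta'\in\Theta$, the quantity $\|(\theta-\theta')d\|$ is at most $1/M$ if $d\in S$, and at most $\sigma\max B_0$ if $d\in B_0$. This proves item (i).

\medskip

\textbf{The set $F$.} Define
$$
F:=\{x\in\Z:\{x\theta_i\}<\gamma\text{ for all }i=1,\ldots,k\}.
$$
Given $x\in\Z$, pick $b\in B_0$ with $\|b\xi_i-(x\theta_i-\gamma/2)\|\le\gamma/4$ for all $i$. Then $\|(x-b)\theta_i-\gamma/2\|<\gamma/2$ for all $i$, so that $x-b\in F$. This proves item (ii).

Lastly, let $x\in F$. Clearly $x\theta^*\in Z$. Let $d$ be an element which was moved to $E$ at step $\ell$, and put $y:=(x+d)\theta^*$. Each $y_i$ is obtained from $d\theta_i$ by adding a number in $[0,\gamma)$. Therefore either $c(y_i)=c(d\theta_i)$ for all $i\in P_\ell$, or $\{My_i\}<M\gamma$ for some $i$. In both cases $y\in Z$, by Lemma \ref{lem:round}(ii) and the definition of $Z$. Item (iii) now follows from \eqref{eq:orbit}.

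If $\kappa(n)=o(\log n)$, keep $B_0$, $H$, and $F$, but take $D:=B\cap[1,N]$ and $E:=\emptyset$. The map $\theta\mapsto(c(\theta d):d\in D)$ takes at most $M^{\kappa(N)}\le N^\eta$ values for large $N$. So a fibre $\Theta$ of largest measure satisfies item (i).
\end{proof}

We now join the different scales. For $\alpha=0$ we can take $A=\{1\}$, so fix $\alpha\in(0,1]$. Put
$$
N_j:=2^{2^j}\qquad\text{and}\qquad T_j:=[N_j,N_{j+1})\cap\Z.
$$
If a nonincreasing sequence $(\eta_j)$ tends to $0$ slowly enough, then for all large $j$ we can apply Proposition \ref{prop:split} with $\eta=\eta_j$ and $N=N_{j+2}$, in such a way that $H\le j$ and $\max B_0\le j$. Denote the resulting sets by $B_j,D_j,E_j,\Theta_j,F_j$. Thus $B_j\subseteq D_j\cap[1,j]$, $F_j+B_j=\Z$, and
\begin{equation}\label{eq:thin}
\forall n\in\Np,\qquad |(F_j\cup(F_j+E_j))\cap[1,n]|\le\eta_jn+j.
\end{equation}

\begin{lem}\label{lem:freq}
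There are $j_0\in\Np$ and a sequence $(\vartheta_j:j\ge j_0)$ in $\T$ such that\textup{:}
\begin{enumerate}
\item $\|\vartheta_jd\|\le\eta_{j-1}$ and $\|\vartheta_{j+1}d\|\le\eta_{j-1}$ for all $j\ge j_0$ and $d\in D_j$\textup{;}
\item the discrepancy of the points $(x\vartheta_j,x\vartheta_{j+1})\in\T^2$, $1\le x\le n$, tends to $0$ as $j\to\infty$, uniformly in $n\ge N_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j$ be large. Averaging over $y\in\T$, we find a set $\Theta_{j-1}\cap(\Theta_j+y)$ of measure at least
$$
\mu(\Theta_{j-1})\mu(\Theta_j)\ge N_j^{-6\eta_{j-1}}\ge N_j^{-1/5}.
$$
Subtracting one of its points from it, we see that the set of all $\vartheta$ with $\|\vartheta d\|\le\eta_{j-1}$ for every $d\in D_{j-1}\cup D_j$ has measure at least $N_j^{-1/5}$.

Choose $\vartheta_j$ in this set recursively, starting with $\vartheta_{j_0-1}:=0$, so that
$$
\|a\vartheta_j+a'\vartheta_{j-1}\|\ge N_j^{-1/4}\qquad\text{for all integers }1\le|a|\le j\text{ and }|a'|\le j.
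$$
This is possible for large $j_0$, because these conditions exclude a set of measure $O(j^2N_j^{-1/4})$. Item (i) follows.

Moreover, $\|a\vartheta_j+a'\vartheta_{j+1}\|\ge N_j^{-1/2}$ for all nonzero $(a,a')\in[-j,j]^2\cap\Z^2$. The corresponding exponential sums over $1\le x\le n$ therefore have modulus at most $N_j^{1/2}$. Weyl's criterion, applied along an arbitrary sequence of pairs $(j,n)$ with $j\to\infty$ and $n\ge N_j$, gives item (ii).
\end{proof}

Define $w_\ell(x):=\max\{0,\,1-|\log_2\log_2x-\ell|\}$. If $x\in T_j$, then $w_j(x)+w_{j+1}(x)=1$ and all the other weights vanish at $x$. Set
$$
G:=\bigl\{x\ge N_{j_0}:\{x\vartheta_\ell\}<\alpha^{w_\ell(x)}\text{ for all }\ell\ge j_0\bigr\}
\quad\text{and}\quad
A:=\bigcup_{j\ge j_0}(G\cap F_j\cap T_j).
$$
A condition with $w_\ell(x)=0$ is void. The next statement completes the proof of Theorem \ref{thm:bigO}.

\begin{prop}\label{prop:GA}
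We have $\dd(A)=0$ and $\dd(G)=\dd(A+B)=\alpha$. If all the sets $E_j$ are empty, then also $\dd(G+B)=\alpha$.
\end{prop}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$. Let $n$ be large, let $j$ be such that $n\in T_j$, and put $J:=(n/(\log n)^2,n]\cap\Z$. Then $J\subseteq T_{j-1}\cup T_j$. Since $\log_2\log_2x$ varies by $o(1)$ on $J$, we may assume that
\begin{equation}\label{eq:slowweights}
|\alpha^{w_\ell(y)}-\alpha^{w_\ell(n)}|<\varepsilon/2\qquad\text{for all }y\in J\text{ and all }\ell.
\end{equation}
We may also assume that $\eta_{j-2}<\varepsilon/2$. With $\Lambda:=\{j-1,j,j+1\}$, define
\begin{align*}
G_n&:=\bigl\{1\le x\le n:\{x\vartheta_\ell\}<\alpha^{w_\ell(n)}\text{ for all }\ell\in\Lambda\bigr\},\\
R_n&:=\bigl\{1\le x\le n:\|x\vartheta_\ell\|\le\varepsilon\text{ or }\|x\vartheta_\ell-\alpha^{w_\ell(n)}\|\le\varepsilon\text{ for some }\ell\in\Lambda\bigr\}.
\end{align*}
Lemma \ref{lem:freq}(ii) gives $|G_n|=\alpha n+o(n)$ and $|R_n|\le12\varepsilon n+o(n)$.

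We claim that, if $i\in\{j-1,j\}$, $y\in J\cap T_i$, $d\in D_i\cup\{0\}$, and $x:=y+d$ belongs to $[1,n]\setminus R_n$, then
\begin{equation}\label{eq:transfer}
y\in G\quad\Longleftrightarrow\quad x\in G_n.
\end{equation}
Indeed, let $\ell\in\{i,i+1\}$. Then $\{x\vartheta_\ell\}$ is at distance more than $\varepsilon$ from $0$, $1$, and $\alpha^{w_\ell(n)}$, while $\|x\vartheta_\ell-y\vartheta_\ell\|<\varepsilon/2$ by Lemma \ref{lem:freq}(i). By \eqref{eq:slowweights}, the inequalities $\{y\vartheta_\ell\}<\alpha^{w_\ell(y)}$ and $\{x\vartheta_\ell\}<\alpha^{w_\ell(n)}$ are therefore equivalent. For the remaining $\ell\in\Lambda$ we have $w_\ell(y)=0$, so that $\alpha^{w_\ell(n)}>1-\varepsilon/2>\{x\vartheta_\ell\}$ automatically. This proves the claim.

Taking $d=0$ in \eqref{eq:transfer}, we see that $G$ and $G_n$ agree on $J\setminus R_n$. As $\varepsilon$ is arbitrary, $\dd(G)=\alpha$. Also, $A\cap J\subseteq F_{j-1}\cup F_j$, hence $\dd(A)=0$ by \eqref{eq:thin}.

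\medskip

\textbf{Upper bound.} Consider a sum $a+b\le n$ with $a\in G$ and $b\in B$. There are at most $\kappa(n)n/(\log n)^2=o(n)$ such sums with $a\notin J$. Otherwise $a\in J\cap T_i$ for some $i\in\{j-1,j\}$, and $b\in D_i\cup E_i$ because $b<N_{j+1}\le N_{i+2}$.

If $b\in D_i$, then $a+b\in G_n\cup R_n$ by \eqref{eq:transfer}. If $b\in E_i$ and $a\in A$, then $a+b\in F_i+E_i$, and there are $o(n)$ such sums by \eqref{eq:thin}. Thus
$$
|(A+B)\cap[1,n]|\le(\alpha+12\varepsilon)n+o(n).
$$
The same bound holds for $G+B$ if the sets $E_i$ are empty.

\medskip

\textbf{Lower bound.} For all but $o(n)$ integers $x\in G_n\setminus R_n$, there is $i\in\{j-1,j\}$ with $\{x-j,\ldots,x\}\subseteq J\cap T_i$. Write such an $x$ as $y+b$, with $y\in F_i$ and $b\in B_i\subseteq D_i\cap[1,j]$. Then $y\in J\cap T_i$, and $y\in G$ by \eqref{eq:transfer}. Hence $y\in A$, and
$$
|(A+B)\cap[1,n]|\ge(\alpha-12\varepsilon)n-o(n).
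$$
Since $A\subseteq G$ and $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:littleo}}

If $\alpha=0$, take $A=\{1\}$. Otherwise, carry out the construction of Section \ref{sec:bigO} with $E_j=\emptyset$ for all $j$, as allowed by Proposition \ref{prop:split}. Proposition \ref{prop:GA} gives sets $A_0\subseteq G$ with
$$
\dd(A_0)=0\qquad\text{and}\qquad\dd(G)=\dd(A_0+B)=\dd(G+B)=\alpha.
$$
Let $G'$ consist of the $m$-th elements of $G$ for which $\lfloor m\beta/\alpha\rfloor>\lfloor(m-1)\beta/\alpha\rfloor$. Then $A:=A_0\cup G'$ has density $\beta$. Since $A_0+B\subseteq A+B\subseteq G+B$, we also have $\dd(A+B)=\alpha$.

\section{Proof of Theorem \ref{thm:negative}}\label{sec:negative}

We start with a standard form of the expander mixing lemma, cf. \cite{Tan}.

\begin{lem}\label{lem:mixing}
Let $d_1,\ldots,d_k$ be elements of a finite abelian group $\Gamma$ such that $|\sum_i\chi(d_i)|\le\lambda k$ for every nontrivial character $\chi$. Let $X,Y\subseteq\Gamma$ have sizes $x|\Gamma|$ and $y|\Gamma|$, and suppose that $Y$ is disjoint from $X+\{d_1,\ldots,d_k\}$. Then
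$$
xy\le\lambda^2(1-x)(1-y).
$$
\end{lem}

\begin{proof}
Expand the indicator functions in characters. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
0=\frac1{k|\Gamma|}\sum_{i=1}^k\sum_{z\in\Gamma}\mathbf 1_X(z-d_i)\mathbf 1_Y(z)\ge xy-\lambda\sqrt{x(1-x)y(1-y)}.
$$
The claim follows by squaring.
\end{proof}

The next lemma provides the blocks for all our examples. Item (i) is the abelian case of the theorem of Alon and Roichman \cite{AR}, and item (iii) will be used in Section \ref{sec:last}.

\begin{lem}\label{lem:blocks}
Let $m\ge2$. For $D,X\subseteq\Z/m\Z$, write $x:=|X|/m$ and $y:=1-|X+D|/m$.
\begin{enumerate}
\item For each $\lambda\in(0,1]$, there is a nonempty $D$ with $|D|\le5\lambda^{-2}\log(4m)$ such that $xy\le\lambda^2$ for all $X$.
\item For each $c>0$ there is $\lambda\in(0,1)$ such that, if $m$ is a large prime, then some nonempty $D$ with $|D|\le c\log m$ satisfies $xy\le\lambda^2(1-x)(1-y)$ for all $X$.
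\item Let $k\ge2$ be an integer and $C_k:=2^{k+3}k^2$. For each real $n\ge C_km^{1/k}$, there is a nonempty $D$ with $|D|\le n$ such that $xy\le C_k/n$ for all $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Pick $k:=\lfloor5\lambda^{-2}\log(4m)\rfloor$ independent uniform elements $d_i\in\Z/m\Z$. Apply Hoeffding's inequality to the real and imaginary parts of each character sum. The hypothesis of Lemma \ref{lem:mixing} then fails with probability at most $4me^{-k\lambda^2/4}<1$.

\medskip

(ii) Put $k:=\lfloor(c/3)\log m\rfloor$ and $\eta:=e^{-12/c}/12$, and pick $d_1,\ldots,d_k$ as before. Let $m$ be large and $a\not\equiv0\pmod m$. The probability that $\|ad_i/m\|\le\eta$ for at least $k/2$ indices $i$ is at most $2^k(3\eta)^{k/2}<1/m$. So there is a choice for which this happens for no $a\not\equiv 0$.

Now consider the $4k$ elements $d_i,-d_i,0,0$, with $1\le i\le k$. The average of the character $z\mapsto e^{2\pi\mathrm{i}az/m}$ over them is
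$$
\frac1k\sum_{i=1}^k\cos^2\Bigl(\frac{\pi ad_i}m\Bigr)\le1-\frac12\sin^2(\pi\eta)=:\lambda.
$$
Lemma \ref{lem:mixing} shows that $D:=\{0,\pm d_1,\ldots,\pm d_k\}$ has the required property.

\medskip

(iii) Pick a prime $p\in(n/2^{k+1},n/2^k]$, so that $p>k$ and $p^k\ge m$. Let $V:=\{(z,z^2,\ldots,z^k):z\in\mathbb F_p\}\subseteq\mathbb F_p^k$. By Weil's bound \cite[Theorem 5.38]{LN}, the sum of a nontrivial additive character over $V$ has modulus at most $(k-1)\sqrt p$.

Define $\iota:\mathbb F_p^k\to\Z/m\Z$ by $\iota(v):=\sum_{i=1}^kv_ip^{i-1}\bmod m$, where $0\le v_i<p$. Taking the carries into account, we have
$$
\iota(v+v')-\iota(v)-\iota(v')\in Q:=\Bigl\{-\sum_{i=1}^ke_ip^i\bmod m:e_i\in\{0,1\}\Bigr\}.
$$
Set $D:=\iota(V)+Q$, so that $|D|\le2^kp\le n$. If $Y$ is the complement of $X+D$, then $\iota^{-1}(X)+V$ is disjoint from $\iota^{-1}(Y)$. Each fibre of $\iota$ has at least $p^k/(2m)$ elements. Hence Lemma \ref{lem:mixing} gives $xy/4\le k^2/p$, which implies $xy\le C_k/n$.
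\end{proof}

Identify $\Z/m\Z$ with $\{0,\ldots,m-1\}$. For $D\subseteq\Z/m\Z$ and $g\in\Np$, define the set of integers
$$
D[g]:=D+\{gm,(g+1)m\}\subseteq[gm,(g+2)m).
$$
If $a,z\in[0,m)$ and $d\in D$ satisfy $a+d\equiv z\pmod m$, then $a+d\in\{z,z+m\}$, so that $(g+1)m+z\in a+D[g]$.

Suppose now that $B$ contains blocks $D_j[g_j]$, where $D_j\subseteq\Z/m_j\Z$ and $m_j\to\infty$, and that $\dd(A+B)=\alpha$. Let $x_j$ and $y_j$ be the quantities in Lemma \ref{lem:blocks} for $D=D_j$ and $X=A\cap[0,m_j)$. By the previous observation, $A+B$ misses at most $y_jm_j$ integers of $[(g_j+1)m_j,(g_j+2)m_j)$. Therefore
\begin{equation}\label{eq:y}
y_j\ge1-\alpha-o(1)\qquad\text{along every subsequence on which $g_j$ is constant.}
\end{equation}
Counting the sums smaller than $m_j$, we also get
\begin{equation}\label{eq:x}
x_j\,\kappa(m_j-1)\ge\alpha-o(1)\qquad\text{as }j\to\infty.
\end{equation}
In each construction, $s_j$ denotes the total size of the blocks with index less than $j$.

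\medskip

\textbf{Proof of item (i).} Put $m_0:=1$. At step $j\ge1$, set $\lambda_j:=(j(s_j+1))^{-1/2}$. By the hypothesis on $f$, we can choose $m_j\ge3m_{j-1}$ such that
$$
f(m_j)\ge s_j+10\lambda_j^{-2}\log(4m_j).
$$
Let $D_j$ be given by Lemma \ref{lem:blocks}(i), and define $B:=\bigcup_jD_j[1]$. If $m_j\le n<m_{j+1}$, then $\kappa(n)\le s_j+2|D_j|\le f(m_j)\le f(n)$. Also, $\kappa(n)=0$ for $n<m_1$.

Suppose that $\dd(A+B)=\alpha>0$. Since $\kappa(m_j-1)=s_j$, it follows from \eqref{eq:x} that $x_j\ge\alpha/(2(s_j+1))$ for large $j$. Hence $y_j\le\lambda_j^2/x_j\le2/(\alpha j)$, and \eqref{eq:y} yields $\alpha=1$.

\medskip

\textbf{Proof of item (ii).} By monotonicity and Bertrand's postulate, there is $c>0$ such that $f(m)\ge3c\log m$ for infinitely many primes $m$. Choose recursively large primes $m_j\ge3m_{j-1}$ of this kind with $c\log m_j\ge s_j$, and let $D_j$ be given by Lemma \ref{lem:blocks}(ii). As before, $B:=\bigcup_jD_j[1]$ satisfies $\kappa\le f$.

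Suppose that $\dd(A)=\dd(A+B)=\alpha\in(0,1)$. Then $x_j\to\alpha$, and $\liminf_jy_j\ge1-\alpha$ by \eqref{eq:y}. Passing to the limit in $x_jy_j\le\lambda^2(1-x_j)(1-y_j)$, we obtain $\alpha(1-\alpha)\le\lambda^2\alpha(1-\alpha)$. This contradicts $\lambda<1$.

\section{Proof of Theorem \ref{thm:regular}}

We extend all sequences by zero to negative indices, and write $(u*B)(m):=\sum_{b\in B}u_{m-b}$. Hypothesis \eqref{eq:tiling} says that $u*B$ has mean value $1$. We first smooth $u$, so that the convolution becomes close to $1$ at almost every point.

\begin{prop}\label{prop:smooth}
There are nonnegative reals $(q_n:n\ge0)$, with $q_0=0$, such that
$$
\sum_{n\le N}q_n\ll\frac N{\kappa(N)}\qquad\text{and}\qquad\sum_{m=1}^N|(q*B)(m)-1|=o(N)\qquad\text{as }N\to\infty.
$$
\end{prop}

\begin{proof}
Put $U(n):=\sum_{i\le n}u_i$ and
$$
W(n):=\sum_{m\le n}(u*B)(m)=\sum_{i\le n}u_i\,\kappa(n-i)\sim n.
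$$
Then $U(n)\kappa(n)\le W(2n)\ll n$. Set $R_J:=2^J/(\kappa(2^J)+1)$. By \eqref{eq:doubling}, there is $\gamma\in(0,1)$ with $R_J\le\gamma R_{J+1}$ for large $J$. Thus $R_J\to\infty$ and
\begin{equation}\label{eq:geometric}
U(2^I)\ll R_I\ll\gamma^{J-I}R_J\qquad\text{for all }0\le I\le J.
\end{equation}

The numbers $e_J:=2^{-J}\max_{0\le n\le2^J}|W(n)-n|$ tend to $0$. Choose integers $K_J\in[1,J]$ such that $K_{J+1}-K_J\in\{0,1\}$, $K_J\to\infty$, and $2^{K_J}e_J\to0$. Let $\pi_J$ be the uniform probability vector on $\{J-K_J,\ldots,J-1\}$, and note that $\|\pi_{J+1}-\pi_J\|_1\to0$. Define
$$
u^{(j)}_n:=2^{-j}\sum_{h=0}^{2^j-1}u_{n-h}\qquad\text{and}\qquad v^{(J)}:=\sum_j\pi_J(j)\,u^{(j)}.
$$
Lastly, put $q_0:=0$ and $q_n:=v^{(J)}_n$ for $2^{J-1}\le n<2^J$. Since $\sum_{n<2^I}u_n^{(j)}\le U(2^I)$ for all $j$, it follows from \eqref{eq:geometric} that $\sum_{n<2^J}q_n\ll R_J$. This is the first claim.

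For $2^{J-1}\le m<2^J$ and $J-K_J\le j<J$, we have
$$
(u^{(j)}*B)(m)=\frac{W(m)-W(m-2^j)}{2^j}=1+O(2^{K_J}e_J).
$$
Hence $(v^{(J)}*B)(m)=1+o(1)$, uniformly for these $m$. In addition,
$$
\sum_{0\le n<2^J}|q_n-v^{(J)}_n|\le u_0+\sum_{I=1}^J\|\pi_I-\pi_J\|_1\,U(2^I)=o(R_J).
$$
Here we used \eqref{eq:geometric} and dominated convergence: the norms are at most $2$, and they tend to $0$ when $J-I$ is fixed. We conclude that
$$
\sum_{2^{J-1}\le m<2^J}|(q*B)(m)-1|\le o(2^J)+\kappa(2^J)\,o(R_J)=o(2^J).
$$
Summing over $J$ gives the second claim.
\end{proof}

By \eqref{eq:doubling}, we have $\kappa(n)\ll n^{1-c}$ for some $c\in(0,1)$. For $\alpha=0$, take $A=\{1\}$. For $\alpha=1$, use the theorem of Lorentz \cite{Lor} that every infinite $B\subseteq\Np$ admits a set $A$ of density zero with $A+B$ cofinite.

Let now $\alpha\in(0,1)$ and $\lambda:=-\log(1-\alpha)$. Form a random set $A$ by including each $n\in\Np$ independently with probability $p_n:=1-e^{-\lambda q_n}\le\lambda q_n$. Then
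$$
P(m\in A+B)=1-e^{-\lambda(q*B)(m)}.
$$
By Proposition \ref{prop:smooth}, the random variable $S_N:=|(A+B)\cap[1,N]|$ has mean $\alpha N+o(N)$.

Adding or removing one element of $A$ changes $S_N$ by at most $\kappa(N)$. Resampling the $n$-th choice alters it with probability at most $2p_n$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} therefore gives
$$
\operatorname{Var}(S_N)\le\kappa(N)^2\sum_{n\le N}p_n\ll N\kappa(N)\ll N^{2-c}.
$$
Fix an integer $h>1/c$. By Chebyshev's inequality and the Borel--Cantelli lemma, $S_N/N\to\alpha$ almost surely along $N=i^h$. Since $S_N$ is nondecreasing and $(i+1)^h/i^h\to1$, we get $\dd(A+B)=\alpha$ almost surely.

The same argument applies to $|A\cap[1,N]|$, which has mean $O(N/\kappa(N))=o(N)$ and variance at most $N$. Hence $\dd(A)=0$ almost surely, and some $A$ has both properties.

\section{Proof of Corollary \ref{cor:regular}}

(i) We verify \eqref{eq:tiling} by means of the classical renewal equation. The function $L$ is nondecreasing and unbounded, and we may assume that $L(0)=0$. Then $\ell_i:=L(i+1)-L(i)$ is a nonincreasing sequence with $\ell_0>0$. Define $(u_n)$ recursively by
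$$
\sum_{i=0}^nu_i\ell_{n-i}=1\qquad\text{for all }n\ge0.
$$
Subtracting consecutive equations gives $\ell_0u_n=\sum_{i<n}u_i(\ell_{n-1-i}-\ell_{n-i})$ for $n\ge1$. So $u_n\ge0$ by induction. Adding the equations gives $\sum_{i\le n}u_iL(n-i)=n$. In particular, $\sum_{i\le n}u_i\le2n/L(n)=o(n)$. Since $|\kappa(m)-L(m)|\le\varepsilon L(m)+O_\varepsilon(1)$ for every $\varepsilon>0$, we obtain \eqref{eq:tiling}, and Theorem \ref{thm:regular} applies.

\medskip

(ii) Condition \eqref{eq:doubling} holds because $2^\rho<2$. By item (i), it is enough to show that the least concave majorant $L$ of $\kappa$ on $[0,\infty)$ satisfies $L(n)\sim\kappa(n)$.

Fix $\varepsilon>0$. By \eqref{eq:doubling}, there is $X\ge1$ such that $\kappa(xn)\le\varepsilon x\kappa(n)$ for all $x\ge X$ and all large $n$. On $[0,X]$, use the monotonicity of $\kappa$, regular variation on a finite grid, and the inequality $x^\rho\le1-\rho+\rho x$. Altogether, for large $n$,
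$$
\forall x\ge0,\qquad\kappa(xn)\le\bigl(1-\rho+\varepsilon+(\rho+\varepsilon)x\bigr)\kappa(n).
$$
The right-hand side is affine in $x$, so it also bounds $L(xn)$. Taking $x=1$, we get $\kappa(n)\le L(n)\le(1+2\varepsilon)\kappa(n)$.

\begin{rmk}\label{rmk:slow}
Assume the hypothesis of Theorem \ref{thm:leo}(i). Since the union of the intervals $[b_k,b_k+b_{k-r(k)})$ has density zero, we have $b_{k-r(k)}=o(b_k)$. Fix $x\in(0,1)$. If $n$ is large and $\kappa(n)=k$, then $k-r(k)\le\kappa(xn)\le k$. Thus $\kappa(xn)\sim\kappa(n)$, and $\kappa$ is slowly varying.
\end{rmk}

\section{Proof of Theorem \ref{thm:regularsharp}}\label{sec:last}

We keep the notation of Section \ref{sec:negative}. In both items, we add sparse blocks to a regular set $B'$.

\medskip

\textbf{Proof of item (i).} The set $B':=\{\lfloor i^{1/\rho}\rfloor:i\in\Np\}$ has counting function asymptotic to $n^\rho$. Fix an integer $k>1/\rho$ and a sequence $(g_j)$ in $\Np$ which takes every value infinitely often. Choose recursively $m_j$ larger than all elements of the previous blocks, and so large that
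$$
s_j\le\frac{m_j^\rho}j\qquad\text{and}\qquad n_j:=\frac\varepsilon2(g_jm_j)^\rho\ge C_km_j^{1/k}.
$$
Let $D_j$ be given by Lemma \ref{lem:blocks}(iii) with $n=n_j$, and define $B:=B'\cup\bigcup_jD_j[g_j]$. If $g_jm_j\le n<g_{j+1}m_{j+1}$, the blocks contribute at most $s_j+2n_j\le(\varepsilon+1/j)n^\rho$ elements to $[1,n]$. This gives the stated bounds on $\kappa$.

Suppose that $\dd(A+B)=\alpha>0$. Since $\kappa(m_j-1)\sim m_j^\rho$, we have $x_j\ge\alpha m_j^{-\rho}/2$ for large $j$ by \eqref{eq:x}. Hence
$$
y_j\le\frac{C_k}{n_jx_j}\le\frac{4C_k}{\alpha\varepsilon g_j^\rho}.
$$
By \eqref{eq:y}, we get $1-\alpha\le4C_k/(\alpha\varepsilon g^\rho)$ for every $g\in\Np$. Therefore $\alpha=1$.

\medskip

\textbf{Proof of item (ii).} Define
$$
B':=\Np\cap\bigcup_{i\ge2}\Bigl[e^{\sqrt i},\Bigl(1+\frac1{2i}\Bigr)e^{\sqrt i}\Bigr].
$$
These intervals are disjoint, and at most $(\log n)^2$ of them meet $[1,n]$. Moreover,
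$$
|B'\cap[1,n]|=\sum_{2\le i\le(\log n)^2}\frac{e^{\sqrt i}}{2i}+O\Bigl(\frac n{(\log n)^2}\Bigr)\sim\int_1^{\log n}\frac{e^z}z\,dz\sim\frac n{\log n}.
$$
Choose large integers $m_j$ with $\log m_j\ge3m_{j-1}$. Let $D_j$ be given by Lemma \ref{lem:blocks}(iii) with $k=2$ and $n=n_j:=m_j/(\log m_j)^{3/2}$, and put $B:=B'\cup\bigcup_jD_j[1]$. Since $s_j\le\log m_j$, the blocks contribute $o(n/\log n)$ elements to $[1,n]$. Thus $\kappa(n)\sim n/\log n$.

Suppose that $\dd(A+B)=\alpha>0$. Let $j$ be large and $\sqrt{m_j}\le n<m_j$. Then $B\cap[1,n]$ is a union of at most $(\log n)^2+s_j=O((\log n)^2)$ intervals of integers. So the number of integers $a+b\le n$ with $1\le a\le n/(\log n)^3$ and $b\in B$ is at most
$$
\kappa(n)+O\Bigl((\log n)^2\cdot\frac n{(\log n)^3}\Bigr)=o(n).
$$
The other $\alpha n+o(n)$ elements of $(A+B)\cap[1,n]$ come from larger elements of $A$. Hence
$$
\Bigl|A\cap\Bigl(\frac n{(\log n)^3},n\Bigr]\Bigr|\ge\frac{\alpha n+o(n)}{\kappa(n)}\ge\frac\alpha3\log m_j.
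$$
There are $\gg\log m_j/\log\log m_j$ disjoint intervals of this form with $\sqrt{m_j}\le n<m_j$. It follows that $x_jm_j\gg_\alpha(\log m_j)^2/\log\log m_j$, and
$$
y_j\le\frac{C_2}{n_jx_j}\ll_\alpha\frac{\log\log m_j}{\sqrt{\log m_j}}\longrightarrow0\qquad\text{as }j\to\infty.
$$
By \eqref{eq:y}, we conclude that $\alpha=1$.

\end{document}
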